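\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathrm C}

\title{The Sharp Form of the Fundamental Theorem of Cubical Small Cancellation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fundamental theorem of cubical small cancellation theory, known for $\C(9)$ presentations, holds for $\C(8)$ and fails for $\C(7)$. We deduce that a compact $\C(9)$ cubical presentation over a hyperbolic group defines a hyperbolic group. This was known for $\C(14)$, and it is false for $\C(8)$.
\end{abstract}

\maketitle

\section*{Introduction}

Classical small cancellation theory rests on a description of minimal disc diagrams. Under the $\C(6)$ condition such a diagram is a single cell or a ladder, unless at least three spurs or shells of degree $\leq3$ lie along its boundary \cite{LS,MW}. Under $\C(7)$, a finite presentation defines a hyperbolic group. Both constants are optimal.

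Wise \cite{W} extended the theory to cubical presentations $\langle X,\{Y_i\}\rangle$, where a non-positively curved cube complex $X$ replaces the generators and local isometries $Y_i\to X$ replace the relators. He obtained the corresponding description of diagrams under $\C(12)$ and asked for the limits of the theory. Jankiewicz \cite{J} lowered the hypothesis to $\C(9)$, which is the condition used in later work such as \cite{A,AJW}. We determine the exact limit.

\begin{introthm}\label{main}
Let $\langle X,\{Y_i\}\rangle$ satisfy $\C(8)$ and let $(D,\partial D)\to(X^*,X)$ be a minimal disc diagram. Then one of the following holds:
\begin{itemize}
\item $D$ is a single vertex or a single cone-cell,
\item $D$ is a ladder,
\item the number of spurs, corners and shells of degree $\leq4$ in $D$ is at least three, and it is at least four if $D$ has a shell of degree $4$.
\end{itemize}
Moreover, give each spur weight $\pi$, each corner weight $\frac{2\pi}3$, and each shell of degree $k\leq4$ weight $\min\{4,5-k\}\frac\pi4$. Outside the first case, the total weight is at least $2\pi$.
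\end{introthm}

Neither the $8$ nor the $4$ can be lowered.

\begin{introthm}\label{sharp}
There is a $\C(7)$ cubical presentation with a minimal disc diagram that is not a single cell or a ladder and has no spurs, no corners and no shells of any degree. For every $p$ there is a $\C(p)$ cubical presentation with a minimal disc diagram that is not a single cell or a ladder and has no spurs, no corners and only two shells of degree $\leq3$.
\end{introthm}

Our method also gives the optimal condition for hyperbolicity. Arenas, Jankiewicz and Wise \cite{AJW} proved the following theorem with $\C(14)$ in place of $\C(9)$.

\begin{introthm}\label{hyp}
Let $\langle X,\{Y_1,\dots,Y_s\}\rangle$ satisfy $\C(9)$, where $X$ and the $Y_i$ are compact and $\pi_1X$ is hyperbolic. Then $\pi_1X^*$ is hyperbolic. This fails for $\C(8)$.
\end{introthm}

Thus $\C(8)$ and $\C(9)$ are the cubical counterparts of the classical $\C(6)$ and $\C(7)$.

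We regard the dual curves of a diagram as a drawing, with crossings, of a graph whose vertices are the cone-cells. Edges at a common vertex that are crossed by one curve give a piece. The number $8$ is then suggested by a theorem of Cheong, Har-Peled, Kim and Kim \cite{CHKK}: a simple drawing on $n\geq3$ vertices in which no edge crosses two adjacent edges has at most $4n-8$ edges. That theorem does not apply here, since such crossings do occur and we must count pieces rather than edges. We do borrow its first move, which is to fix a maximal crossing-free subgraph and cut the remaining edges short. Drawing curves one at a time until they meet earlier ones, and then applying the Gauss--Bonnet formula, is the idea behind Wise's rectified diagrams \cite[Chapter 3]{W}. The new ingredients are a one-sided rule for choosing the curves to be drawn and an angle assignment adapted to it.

There are six sections. Section 1 fixes the terminology. Section 2 studies polygons bounded by dual curves, and Section 3 proves a curvature inequality for them, which is the core of the paper. Theorem \ref{main} follows in Section 4. Section 5 contains the examples, and Section 6 treats hyperbolicity.

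\section{Basic definitions}

We follow \cite{J}, and quote its results by their numbers in the arXiv version.

\subsection{Cubical presentations}
A \emph{cubical presentation} consists of a non-positively curved cube complex $X$ and local isometries $Y_i\to X$ of connected cube complexes. Attaching a cone on each $Y_i$ to $X$ gives the space $X^*$. The elevations $\widetilde Y_i$ are convex subcomplexes of the universal cover $\widetilde X$.

An \emph{abstract piece} in $Y_i$ is an intersection of one of two kinds. The first is $\widetilde Y_i\cap N(H)$, where $N(H)$ is the carrier of a hyperplane $H$ disjoint from $\widetilde Y_i$. The second is an intersection $\widetilde Y_i\cap\widetilde Y_j'$ of two elevations, except when $i=j$ and its two projections to $Y_i$ differ by an automorphism of $Y_i$ over $X$. A \emph{piece} is a path in $Y_i$ that lifts into an abstract piece. The condition $\C(p)$ says that every essential closed path in $Y_i$ that is a concatenation of pieces uses at least $p$ of them.

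\subsection{Disc diagrams}
The $2$-cells of a disc diagram $(D,\partial D)\to(X^*,X)$ are squares of $X$ and \emph{cone-cells}, which are cones on closed paths in the $Y_i$. The diagram is \emph{minimal} if the pair (number of cone-cells, number of squares) is lexicographically least for its boundary path. As in \cite{J}, the boundary paths of its cone-cells are taken to be immersed. They are essential, since an inessential one could be filled with squares.

A \emph{hexagon move} replaces three squares around an internal vertex of valence three by the other three faces of the cube they span. It preserves minimality. A subpath $P$ of the boundary of a cone-cell $C$ is a \emph{$D$-piece} if it is shared with a cone-cell $C'\neq C$, or if after hexagon moves there is a strip of squares $P\times[0,1]$ attached to $C$ along $P$. Subpaths of $D$-pieces are $D$-pieces.

We use three known facts, none of which needs a small cancellation hypothesis.

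\begin{lem}\label{facts}\leavevmode
\begin{enumerate}
\item \textup{\cite[Corollary 3.3]{J}} A minimal square diagram in $X$ that is homeomorphic to a disc has at least three boundary vertices of valence two.
\item \textup{\cite[Lemma 5.12]{J}, \cite[Lemma 3.6]{R}} Let $E$ be a minimal square diagram with consecutive boundary edges $e,e'$ whose dual curves meet in exactly one square. Suppose that every square of $E$ lies on these curves or between them. Then after hexagon moves $ee'$ lies on the boundary of a square.
\item \textup{\cite[Lemma 4.4]{J}} In a minimal diagram $D\to X^*$, every $D$-piece maps to a piece.
\end{enumerate}
\end{lem}

\subsection{Spurs, corners and shells}
A \emph{spur} is a vertex of valence one. A \emph{corner} of $D$ is a boundary vertex of valence two that lies in a square. A \emph{shell} is a cone-cell with boundary path $QP$, where $Q$ is a nontrivial subpath of the boundary path of $D$, and no edge or interior vertex of $P$ lies in $\partial D$. Its \emph{degree} is the least number of $D$-pieces whose concatenation is $P$. This is $0$ if $P$ is trivial.

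\subsection{Ladders}
A \emph{pseudorectangle} is a square diagram with boundary path $\mu\rho\nu^{-1}\eta^{-1}$, where the dual curves starting on $\mu$ are disjoint and join the edges of $\mu$ to those of $\nu$, and $\eta,\rho$ run along the carriers of the first and the last of them. It may be singular, or just the path $\mu=\nu$. A \emph{ladder} is a diagram formed from a sequence of at least two cone-cells and vertices by joining each term to the next. Two terms are joined at a vertex, or by an edge, or, if both are cone-cells, by a pseudorectangle attached to them along $\mu$ and $\nu$.

\section{Polygons}

In Sections 2--4, $D\to X^*$ is a minimal disc diagram.

\subsection{The dual graph}
The \emph{dual graph} $\Gamma\subset D$ has a \emph{node} at the centre of each $2$-cell, and an edge across each edge of $D$ not in $\partial D$. Centres of squares are \emph{crossings}, and centres of cone-cells are \emph{cone-points}. We write $C_v$ for the cone-cell centred at $v$. Each bounded face of $\Gamma$ surrounds one internal vertex of $D$.

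A \emph{direction} at a node is the germ of an edge of $\Gamma$. For directions $a,b$ at a cone-point $v$, let $[a,b]$ be the subpath of $\partial C_v$ that runs counterclockwise from the edge crossed by $a$ to the edge crossed by $b$, including both. The path $[a,b)$ omits the last edge.

A path in $\Gamma$ \emph{turns} at each cone-point it passes through, and at each crossing where it does not leave opposite to where it entered. A path with no turn at an interior node is \emph{straight}. So straight paths are segments of dual curves.

A \emph{polygon} is a closed disc $R\subset D$ bounded by a simple cycle of $\Gamma$. A crossing on $\partial R$ is \emph{convex}, \emph{flat} or \emph{reflex} if $R$ occupies one, two or three of its quadrants, respectively. The \emph{corners} of $R$ are the convex crossings and the cone-points on $\partial R$. For such a cone-point $v$, the \emph{inner path} $P_R(v)$ consists of the edges of $C_v$ crossed by the directions in $R$, including the two along $\partial R$.

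A polygon is \emph{plain} if it has no reflex crossings and no cone-points in its interior. Its \emph{sides} are the straight paths between consecutive corners. A \emph{chord} is a straight path in it that meets the boundary exactly at its ends. Two kinds of plain polygons will matter:
\begin{itemize}
\item A \emph{band} has exactly two corners, both cone-points.
\item A \emph{wedge} has exactly three corners, of which exactly one, the \emph{apex}, is a cone-point. The side opposite the apex is the \emph{base}.
\end{itemize}

\subsection{Polygons with few corners}

\begin{lem}\label{few}
A polygon containing no cone-point has at least three corners. A plain polygon is a band or has at least three corners.
\end{lem}

\begin{proof}
Suppose that $R$ contains no cone-point. Glue the squares centred in $R$ along the edges dual to the edges of $\Gamma$ in $R$. The result is a square diagram homeomorphic to a disc, and it is minimal because $D$ is. Its boundary vertices of valence two correspond to the convex crossings of $R$, so Lemma \ref{facts}(1) applies.

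It remains to exclude a plain polygon $R$ with one cone-point $v$ and at most one convex crossing. Take an innermost one. Suppose that a direction at $v$ points into the interior of $R$. By the first assertion the straight path in this direction does not cross itself. So it is a chord, and it cuts off a smaller polygon of the same kind. Hence $P_R(v)$ consists of two edges $e,e'$.

If $R$ has a convex crossing, apply Lemma \ref{facts}(2) to the squares centred in $R$. We obtain a square containing $ee'$. Since $Y_i\to X$ is a local isometry, this square can be absorbed into $C_v$, contrary to minimality. Otherwise $e,e'$ lift to edges of $\widetilde X$ that share a vertex and are dual to the same hyperplane. Such edges coincide, so $\partial C_v$ is not immersed, again a contradiction.
\end{proof}

Consequently, in a plain polygon every interior edge of $\Gamma$ lies on a simple chord, and two chords or sides meet in at most one crossing.

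\subsection{Wedges and bands}
The next lemma is close to \cite[Corollary 5.14]{J}. Its proof is the usual sweeping argument for pseudolines.

\begin{lem}\label{wedge}
In a wedge $T$ with apex $v$, the chords starting at $v$ are otherwise disjoint and end on the base. The path $P_T(v)$ is a $D$-piece.
\end{lem}

\begin{proof}
By Lemma \ref{few}, a chord from $v$ ends on the base $\gamma$. It cuts $T$ into two wedges, and the first assertion follows. Every other chord joins two different sides, by the same lemma.

For the second assertion we induct on the number of crossings in $T$, allowing $D$ to change by hexagon moves. A chord joining the two sides at $v$ cuts off a smaller wedge with the same inner path. So we may assume that every chord has exactly one end on $\gamma$. If all crossings of $T$ lie on $\gamma$, then their squares form a strip along $P_T(v)$, and we are done.

Otherwise, from each crossing $z\notin\gamma$ two straight segments lead to $\gamma$, and they cut off a triangle $T_z$. Consider those $z$ for which one of the two segments has no crossing in its interior. They exist: take the last crossing before $\gamma$ on a chord or side. Choose one with $T_z$ innermost. If the other segment had interior crossings, let $z'$ be the one nearest to $\gamma$. The chord entering $T_z$ at $z'$ cannot leave through either segment, so $T_{z'}\subsetneq T_z$, contrary to our choice. Thus no chord enters $T_z$, and $T_z$ is a face of $\Gamma$. The hexagon move at this face pushes $\gamma$ across $z$. It yields a wedge with the same inner path and fewer crossings.
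\end{proof}

\begin{lem}\label{band}
In a band $B$ with corners $v,w$, the chords starting at $v$ end at $w$ and are otherwise disjoint. Every other chord joins the two sides at crossings. The path $P_B(v)$ is a $D$-piece.
\end{lem}

\begin{proof}
By Lemma \ref{few}, a chord from one corner ends at the other and cuts $B$ into two bands, and no chord joins two crossings of one side. A chord of the second kind cuts off a wedge with inner path $P_B(v)$, so Lemma \ref{wedge} applies. If there is no such chord, then $B$ has no crossings and $P_B(v)$ is shared with $C_w\neq C_v$.
\end{proof}

\section{Curvature of polygons}

From now until the end of Section 4 we assume $\C(8)$.

Call a subpath of the boundary of a cone-cell \emph{short} if it is a $D$-piece or a single edge. Let $R$ be a polygon and $v\in R$ a cone-point. Let $d_R(v)$ be the least number of short paths into which one can cut $P_R(v)$ if $v\in\partial R$, or the cycle $\partial C_v$ if $v\notin\partial R$. If $R$ is not a band, define for each node $z\in R$
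\[
\kappa_R(z)=\begin{cases}
\frac{2\pi}3&\text{if $z$ is a convex crossing},\\
\min\{3,\,5-d_R(z)\}\frac\pi4&\text{if $z$ is a cone-point on $\partial R$},\\
(8-d_R(z))\frac\pi4&\text{if $z$ is an interior cone-point},\\
0&\text{otherwise}.
\end{cases}
\]
For a band, let $\kappa_R$ be $\pi$ at the two corners and $0$ elsewhere.

\begin{prop}\label{curv}
For every polygon $R$ we have $\sum_z\kappa_R(z)\geq2\pi$, and $d_R(v)\geq8$ for each interior cone-point $v$.
\end{prop}

The proof occupies the rest of this section. We induct on the number of vertices of $D$ in $R$, and we may assume that $R$ is not a band. The induction hypothesis gives:
\begin{itemize}
\item[$(*)$] Every polygon $R'\subsetneq R$ is a band or has at least three corners with $\kappa_{R'}>0$.
\end{itemize}
In particular, a simple cycle in $R$ with at most two turns is $\partial R$ or bounds a band. A straight path that meets itself contains a cycle with at most one turn, and a closed straight path that crosses itself contains two such cycles. So straight paths in $R$ that do not contain $\partial R$ are simple, and the only possible closed one is $\partial R$. Likewise, two straight paths in different directions from one cone-point do not meet at a crossing, unless their union contains $\partial R$.

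\begin{step}
Every interior cone-point $v$ has $d_R(v)\geq8$.
\end{step}

\begin{proof}
By $(*)$ there is no loop of $\Gamma$ at $v$. So each edge of $C_v$ lies in a square or in another cone-cell, and all short paths in $\partial C_v$ are $D$-pieces. Now use Lemma \ref{facts}(3) and $\C(8)$.
\end{proof}

\begin{step}\label{noband}
We may assume that no band $B\subset R$ has a corner $v\in\partial R$ with $P_B(v)=P_R(v)$.
\end{step}

\begin{proof}
Suppose that $B$ is such a band. Its sides $s_1,s_2$ start from $v$ along $\partial R$. Let $t_i$ be the maximal initial segment of $s_i$ in $\partial R$. If $t_i\neq s_i$, which happens for at least one $i$, then $t_i$ ends at a reflex crossing $r_i$ of $R$. In that case let $c_i$ be the chord of $B$ starting at $r_i$.

If some $c_i$ ends on $t_{3-i}$, cut $R$ along it. Otherwise both $c_1$ and $c_2$ exist, and they cross because their ends alternate on $\partial B$. Then cut $R$ along the path that follows $c_1$ from $r_1$ to this crossing and $c_2$ from there to $r_2$. Let $R'$ be the part not containing $v$. Each $r_i$ used is flat in $R'$, and in the second case $c_1\cap c_2$ is reflex. So $R'$ has at most one new convex crossing. All cone-points other than $v$ remain in $R'$ and keep their inner paths.

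The path $s_i$ enters $R'$ at the flat crossing $r_i$ and reaches a cone-point without leaving $R'$. By Lemma \ref{band}, $R'$ is not a band. Since $\kappa_R(v)=\frac{3\pi}4>\frac{2\pi}3$, induction gives $\sum\kappa_R\geq\sum\kappa_{R'}\geq2\pi$.
\end{proof}

\subsection{A subgraph of the dual graph}
We enlarge $\partial R$ in stages to a graph $G\subset\Gamma\cap R$. An \emph{angle} of such a graph is the sector of $R$ at a node between two consecutive directions of the graph. These are its \emph{initial} and \emph{terminal} directions, in counterclockwise order. So a counterclockwise walk around a face arrives at an angle along the terminal direction and leaves along the initial one. Angles at crossings are convex, flat or reflex, as before.

To \emph{shoot} in a direction means to follow the straight path in that direction until it first reaches the current graph or a cone-point, and to add this path to the graph.

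\smallskip\noindent\emph{Stage 0.}
While there is a reflex angle, shoot in one of the two directions inside it. This splits it into a flat and a convex angle, and creates no reflex angle. Call the resulting graph $G_0$, and call its convex angles \emph{frame angles}.

\smallskip\noindent\emph{Stage 1.}
Add a maximal family of straight paths in $R$ that join cone-points and whose interiors are disjoint from $G_0$ and from each other. Call these paths \emph{ties}, and the resulting graph $G_1$.

All later shots start at cone-points and are called \emph{rays}. By the maximality of the family of ties, a ray cannot end at a cone-point. It therefore ends in a flat angle, which it splits into two convex \emph{ray angles}.

\smallskip\noindent\emph{Stage 2.}
Let $v$ be a cone-point on $G_1$. An angle at $v$ is \emph{thin} if it is the corner of a band that is a face of $G_1$. The bands of consecutive thin angles have the same second corner, and their union is a band. Not all angles at $v$ are thin. For interior $v$ the bands would form a sphere, and for $v\in\partial R$ this is Step \ref{noband}.

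Consider an angle of $G_1$ at $v$ that is not thin, with initial direction $s$ and terminal direction $t$. Let $a_0$ be the first direction of the maximal run of thin angles ending at $s$, with $a_0=s$ if there are none. By Lemma \ref{band}, $[a_0,s]$ is short. Inductively, let $a_{i+1}$ be the first direction after $a_i$ for which $[a_i,a_{i+1}]$ is not short, provided that it comes strictly before $t$. This produces directions $a_1,\dots,a_r$ inside the angle, where $r\geq0$, and the paths
\begin{equation}\label{cover}
[a_0,a_1),\ \dots,\ [a_{r-1},a_r),\ [a_r,t)
\end{equation}
are short. Shoot in the directions $a_1,\dots,a_r$. Do this for all such $v$ and all such angles, in any order.

\smallskip\noindent\emph{Stage 3.}
Treat the cone-points not on $G_1$ one at a time. Let $u$ be the next one and $G'$ the current graph. For a direction $a$ at $u$, let $\rho(a)$ be the straight path from $u$ to its first point on $G'$. By $(*)$ these paths are disjoint away from $u$. Call two consecutive directions $a,b$ \emph{linked} if the sector between them is the apex of a wedge with sides $\rho(a),\rho(b)$ and base in $G'$.

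Some consecutive pair is not linked. Otherwise the bases would form a closed straight path, which must be $\partial R$. The wedges would then tile $R$, and all but one of them would form a wedge whose inner path contains every edge of $C_u$. By Lemma \ref{wedge} this would give $d_R(u)=1$.

Choose $a_0$ that is not linked to the direction preceding it. Define $a_1,\dots,a_r$ as in Stage 2, going once around $u$ with $t=a_0$. Shoot in the directions $a_0,\dots,a_r$.

\smallskip
Let $G$ be the final graph. No ray enters the band of a thin angle, so these bands are faces of $G$. Call the other angles of $G$ at cone-points \emph{wide}, and let $n(v)$ be the number of wide angles at $v$. They correspond to the paths \eqref{cover}. These paths cover $\partial C_v$ if $v$ is interior. If $v\in\partial R$, they cover all of $P_R(v)$ except a final short path, which is one edge or comes from a final run of thin angles. Hence
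\begin{equation}\label{count}
n(v)\geq d_R(v)\ \text{ if } v\notin\partial R,\qquad
n(v)\geq\max\{1,\,d_R(v)-1\}\ \text{ if } v\in\partial R.
\end{equation}
Also, the edges of $C_v$ strictly inside any one angle of $G$ lie in a short path.

\begin{step}
Every face of $G$ in $R$ is a plain polygon.
\end{step}

\begin{proof}
The graph $G$ contains all cone-points of $R$ and has no reflex angles. So it suffices to show that $G$ is $2$-connected. If it is not, it has a block that does not contain $\partial R$ and meets the rest of $G$ in at most one node $x$. All valences in $G$ are at least two, so the outer boundary of this block is a cycle. It bounds a polygon $R'\subsetneq R$.

At a node $y\neq x$ of $\partial R'$, the outside of $R'$ is a single angle of $G$. This angle is not reflex, so $y$ is not a convex crossing of $R'$. If $y$ is a cone-point, then $\partial C_y$ is covered by $P_{R'}(y)$ and one short path, so $d_{R'}(y)\geq7$. Thus $R'$ is not a band, by Lemma \ref{band}, and it has at most one corner with $\kappa_{R'}>0$. This contradicts $(*)$.
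\end{proof}

A side of a face that contains an edge of a ray lies within that ray, because both angles at the end of a ray are convex. In particular, a face that is a band is a face of $G_1$, and its angles are thin. We also make the following observation.
\begin{itemize}
\item[$(\dagger)$] Suppose that a side of a face lies on a ray, and walk along it towards the origin of the ray. The next corner is either that origin or the end of a later ray, which carries the next side. Continuing in this way, we arrive at a cone-point along one of its rays.
\end{itemize}

\begin{step}\label{wedges}
\textup{(a)} No wedge contained in a face of $G$ has as its apex an angle of $G$ whose terminal direction is one of the chosen directions $a_{i+1}$, $i\geq0$.

\textup{(b)} If a face of $G$ is a wedge, then the terminal side at its apex lies in $G_1$.
\end{step}

\begin{proof}
(a) Let $T$ be such a wedge, with apex $v$. If the initial direction is $a_i$, then $[a_i,a_{i+1}]$ is short by Lemma \ref{wedge}, contrary to the choice of $a_{i+1}$. Otherwise $i=0$, the initial direction is $s$, and $[a_0,s]=P_B(v)$ for a band $B$ with sides in $G_1$. The base of $T$ continues as a chord of $B$, which cuts off a wedge $T'$ with apex $v$.

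A side of $B$ cannot enter the interior of $T$, so if it meets $\partial T$ at a crossing then it contains a side of $T$. The sides of $B$ contain no ray and do not cross themselves or each other. So neither contains the terminal side or the base of $T$. Hence $T\cap B$ is the initial side of $T$, and $T\cup T'$ is a wedge. Its inner path $[a_0,a_1]$ is short, a contradiction.

(b) By (a), we need only exclude the angle from $a_r$ to $a_0$ at a cone-point $u$ of Stage 3. The base of such a wedge is not on a ray from $u$, since these rays are disjoint. By $(\dagger)$ it is not on a later ray either. So it lies in the graph $G'$ present when $u$ was treated. By Lemma \ref{wedge}, the direction preceding $a_0$ leads through the wedge to its base. It is therefore linked to $a_0$, a contradiction.
\end{proof}

\subsection{Angles}
Assign the following sizes to the angles of $G$.
\[
\begin{array}{c|c|c|c|c}
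\text{thin}&\text{wide}&\text{frame}&\text{ray}&\text{flat}\\\hline
0&\pi/4&\pi/3&\pi/2&\pi
\end{array}
\]
Call a face \emph{bad} if it is a wedge with at least one ray angle. Let $f$ be a bad face, with corners $v,y,x$ in counterclockwise order and apex $v$. By Step \ref{wedges}(b), the terminal side $xv$ lies in $G_1$. By $(\dagger)$, the initial side $vy$ then lies on a ray. We correct the sizes as follows.
\begin{enumerate}
\item[(i)] If $xv$ lies in $G_0$, lower the angle of $f$ at $v$ to $0$.
\item[(ii)] If $xv$ lies on a tie, then $x$ is an interior node of the tie, so the base $yx$ lies on a ray ending at $x$. Lower the angle of $f$ at $x$ to $\frac\pi4$, and \emph{raise} the other angle at the end of this ray to $\frac{3\pi}4$.
\end{enumerate}
In (ii), the face $f$ lies to the left of the ray, so each pair of ray angles is corrected at most once. A counterclockwise walk around a face arrives at a raised angle along a tie and leaves along a ray.

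\begin{step}\label{noraise}
No face with three corners has a raised angle.
\end{step}

\begin{proof}
Let $F$ have corners $x,u,w$ in counterclockwise order, with the angle at $x$ raised on account of a bad face $f$ with corners $v,y,x$. Then $xu$ lies on a ray $\rho$ ending at $x$, and $wx$ lies on a tie through $x$ that starts at $v$.

If $u$ is a crossing, then by $(\dagger)$ the side $uw$ is a ray from $w$. So $F$ is a wedge with apex $w$ whose terminal side is a ray, contrary to Step \ref{wedges}(b). Hence $u$ is the origin of $\rho$. If $w$ were a crossing, $F$ would be a wedge with apex $u$ and terminal side $\rho$, which is excluded in the same way. So $u$ and $w$ are cone-points. The side $uw$ then lies in $G_1$, so $\rho$ was shot in Stage 2.

The node $y$ lies in the interior of $\rho$. Continue the straight path $vy$ past $y$ as a chord $\delta$ of $F$. The interior of $vy\cup\delta$ misses $G_1$. By the maximality of the family of ties, $\delta$ does not end at $u$ or $w$. It does not end on $\rho$, by Lemma \ref{few}. It does not end on $wx$, since then two straight paths from $v$ would meet at a crossing, contrary to $(*)$. So $\delta$ ends on $uw$. It cuts off from $F$ a wedge with apex $u$ and terminal side on $\rho$, contradicting Step \ref{wedges}(a).
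\end{proof}

The \emph{exterior angle} of an angle of size $\theta$ is $\pi-\theta$.

\begin{step}\label{faces}
The exterior angles of every face sum to at least $2\pi$.
\end{step}

\begin{proof}
This is clear for a band. By Lemma \ref{few}, any other face has $m\geq3$ corners. Let $k$ of them be cone-points and $j$ of them be raised. The exterior angle is at least $\frac{3\pi}4$ at a cone-point, equals $\frac\pi4$ at a raised angle, and is at least $\frac\pi2$ at the other corners.

Walk counterclockwise from a raised angle. By $(\dagger)$ we reach a cone-point after passing only corners between two rays, and these are not raised. Hence $j\leq k$. If $m\geq4$, the sum is thus at least $m\frac\pi2+(k-j)\frac\pi4\geq2\pi$.

Let $m=3$, so that $j=0$ by Step \ref{noraise}. If $k\geq2$, the sum is at least $\frac{3\pi}2+\frac\pi2$. If $k=0$, then by $(\dagger)$ all three angles are frame angles, and the sum is $2\pi$. If $k=1$ and the face is not bad, the sum is $\frac{3\pi}4+\frac{4\pi}3$. For a bad face it is at least $\pi+\frac\pi2+\frac\pi2$ in case (i), and $\frac{3\pi}4+\frac\pi2+\frac{3\pi}4$ in case (ii).
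\end{proof}

\begin{step}
We have $\sum\kappa_R\geq2\pi$.
\end{step}

\begin{proof}
For a node $z$ of $G$, let $\omega(z)$ be $2\pi$ minus the sum of its angles if $z$ is interior, and $\pi$ minus that sum if $z\in\partial R$. The combinatorial Gauss--Bonnet formula \cite{MW} reads
\[
\sum_z\omega(z)+\sum_{\text{faces }f}\bigl(2\pi-\text{sum of the exterior angles of }f\bigr)=2\pi.
\]
By Step \ref{faces}, $\sum\omega\geq2\pi$. It remains to show that $\sum\omega\leq\sum\kappa_R$. Let $q(v)$ be the number of shots of Stage 0 that end at the cone-point $v$, and let $q=\sum q(v)$.

\emph{Crossings.} Follow the construction, giving a reflex angle the size $\frac{4\pi}3$ until it is split. At the start, a convex crossing has $\omega=\frac{2\pi}3$, a reflex one has $\omega=-\frac\pi3$, and a flat one has $\omega=0$. Splitting a reflex angle does not change $\omega$. A shot of Stage 0 that ends in a flat angle increases $\omega$ there by $\frac\pi3$. Nothing else, including the corrections, affects $\omega$ at crossings. There are at most as many shots in Stage 0 as reflex crossings, and $q$ of them end at cone-points. So the sum of $\omega$ over the crossings is at most the sum of $\kappa_R$ over the crossings minus $q\frac\pi3$.

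\emph{Cone-points.} We claim that $\omega(v)\leq\kappa_R(v)+q(v)\frac\pi4$. An angle lowered by (i) has its terminal direction in $G_0$. At most $q(v)$ such angles at $v$ have this direction on a shot. If there is no other, the claim follows from \eqref{count}.

Otherwise $v\in\partial R$, and there is exactly one other, namely the last angle at $v$, whose terminal direction $t$ lies on $\partial R$. It is the apex of a bad face, so its initial direction is that of a ray $a_r$ with $r\geq1$. Hence $n(v)\geq2$. By Lemma \ref{wedge} the path $[a_r,t]$ is short, so $n(v)\geq d_R(v)$. Therefore
\[
\omega(v)\leq\pi-\bigl(n(v)-q(v)-1\bigr)\tfrac\pi4\leq\kappa_R(v)+q(v)\tfrac\pi4 .
\]
Altogether $\sum\omega\leq\sum\kappa_R-q\frac\pi3+q\frac\pi4\leq\sum\kappa_R$. This proves Proposition \ref{curv}.
\end{proof}

\section{The main theorem}

By Proposition \ref{curv}, no polygon has just one corner, so $\Gamma$ has no loops. Thus every short path without an edge in $\partial D$ is a $D$-piece. A single square has four corners and satisfies Theorem \ref{main}. So assume that $D$ is neither a single vertex nor a single $2$-cell.

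\subsection{Blocks and tips}
The diagram $D$ is a tree-like union of maximal subdiscs and of edges lying in no $2$-cell, which meet at cut vertices. Let $K\subset D$ be the union of
\begin{itemize}
\item the graph $\Gamma$ and all polygons,
\item the edges of $D$ lying in no $2$-cell, and
\item for each cut vertex $x$ and each maximal subdisc containing $x$, one segment joining $x$ to the centre of a $2$-cell of that subdisc containing $x$.
\end{itemize}
Then $K$ is contractible. It is a tree-like union of \emph{blocks} that meet at single points. A block is either a maximal polygon or a \emph{segment}, that is, an edge of $\Gamma$ in no polygon or one of the added edges and segments.

For a segment $B$, put $\kappa_B=\pi$ at both ends. Then every block satisfies
\begin{equation}\label{block}
\kappa_B\leq\pi,\qquad\sum_z\kappa_B(z)\geq2\pi.
\end{equation}
A \emph{tip} of $B$ is a point with $\kappa_B>0$. A block that is neither a segment nor a band has $\kappa_B\leq\frac{3\pi}4$, so it has at least three tips. A tip is \emph{free} if it lies in only one block.

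\begin{lem}\label{free}
A free tip $z$ of $B$ is a spur, the centre of a square with a corner, or the centre of a shell of degree $\leq4$. The weight of that spur, of the corners of that square, or of that shell is at least $\kappa_B(z)$.
\end{lem}

\begin{proof}
If $z$ is a vertex of $D$, then it is not a cut vertex, so it is a spur. Let $z$ be the centre of a $2$-cell $C$. The edges of $C$ not crossed by $B$ lie in $\partial D$, and they form a path $Q$. If $B$ joins $z$ to a cut vertex, we take $Q$ to be the whole boundary of $C$, based at that vertex. No interior vertex of $Q$ is a cut vertex, since its segment would be a second block at $z$.

If $C$ is a square, it therefore has a corner, and it has at least two if $B$ is a segment. Let $C$ be a cone-cell. The rest of $\partial C$ is $P_B(z)$, a single edge, or a vertex. It consists of at most four $D$-pieces, and of at most one if $B$ is a segment or a band. By $\C(8)$ the path $Q$ is nontrivial, so $C$ is a shell of the required weight.
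\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $z$ be a point where blocks meet. Each component of $K-z$ contains free tips of total weight at least $\pi$, by induction on the number of its blocks. Indeed, by \eqref{block} its block $B$ at $z$ has tips other than $z$ on which $\kappa_B$ sums to at least $\pi$. Each of them is free or has a further component attached to it.

It follows that each tip $z$ of a block $B$ accounts for free tips of total weight at least $\kappa_B(z)$, and different tips of $B$ account for disjoint sets. By \eqref{block}, the total weight of $D$ is at least $2\pi$.

Suppose that $C_v$ is a shell of degree $4$. The interior vertices of its path $P$ are internal in $D$, so $P=P_B(v)$ for a maximal polygon $B$. This polygon is not a band, and $\kappa_B(v)=\frac\pi4$. Since $\frac\pi4+2\cdot\frac{3\pi}4<2\pi$, the block $B$ has at least four tips. So $K$ has at least four free tips.

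Finally, suppose that $D$ has at most two spurs, corners and shells of degree $\leq4$ in total. Then $K$ has exactly two free tips. So every block is a segment or a band, blocks meet only at their tips, and no three blocks meet. Thus $K$ is a chain of blocks with successive tips $z_0,\dots,z_n$. Neither $z_0$ nor $z_n$ is a crossing, since its square would have two corners. Hence $D$ has no corners.

If $z_i$ is a crossing, both blocks at $z_i$ are segments. As its square has no corner, they are edges of $\Gamma$ crossing opposite sides of it. So the crossings among the $z_i$ form strips of squares between cone-cells. By Lemma \ref{band}, the squares centred in a band form a pseudorectangle between the two cone-cells at its corners. The remaining blocks correspond to an edge shared by two cone-cells, an edge in no $2$-cell, or a cut vertex on a cone-cell. Hence $D$ is a ladder.\qed

\section{The limits of the theory}

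The examples below are elementary, and we claim no priority for the underlying tilings. The first comes from a $7$-regular $1$-planar graph, and such graphs appear in \cite{FM}.

Let $Z$ be a compact surface tiled by squares and by larger tiles, each with at least $p$ sides. Let $X$ be the union of the $1$-skeleton and the squares, and let the $Y_i$ be the boundary cycles of the larger tiles. Then $X^*=Z$. In all our examples:
\begin{itemize}
\item the vertex links of $X$ are forests, and
\item if $e,e'$ are consecutive edges of a larger tile, then one of them lies in no square, and no other corner of a tile lies between them.
\end{itemize}
So $X$ is non-positively curved and the maps $Y_i\to X$ are local isometries. No abstract piece contains two consecutive edges $e,e'$ of $\widetilde Y_i$. Indeed, a second elevation containing them would give a second corner between them, and a carrier containing them would put both in squares. Hence $\C(p)$ holds.

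If $Z$ is a disc, then the identity $Z\to X^*$ is a minimal diagram. Any diagram with the same boundary path represents the generator of $H_2(Z,\partial Z)$, so it uses every tile.

\begin{exa}\label{seven}
Divide each face of a cube into four quadrilaterals. Truncate each of the $18$ vertices of valence four, replacing it by a square. This tiles the sphere by $24$ heptagons and $18$ disjoint squares. Remove the interior of one square, and attach an annulus of four squares along the boundary of the hole.

The resulting disc $Z$ is a minimal diagram in a $\C(7)$ presentation. Its four boundary vertices have valence three, and none of its $24$ cone-cells meets $\partial Z$. So it has no spurs, corners or shells, and it is not a ladder.
\end{exa}

For the other two examples, tile the plane by octagons centred at $\mathbb Z^2$ and squares centred at $(\mathbb Z+\frac12)^2$.

\begin{exa}\label{four}
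Let $Z$ be the union of the octagons centred at $(0,0)$, $(1,0)$, $(1,1)$, $(2,1)$ and the squares centred at $(\frac12,\frac12)$, $(\frac32,\frac12)$. Subdivide the edges that the octagons have on $\partial Z$ until $\C(p)$ holds.

There are no spurs or corners, and the four cone-cells are shells of degrees $2,4,4,2$. The first three are pairwise joined by dual curves, so $Z$ is not a ladder. The total weight is exactly $2\pi$.
\end{exa}

Examples \ref{seven} and \ref{four} prove Theorem \ref{sharp}.

\begin{exa}\label{torus}
Let $Z$ be the quotient of the tiled plane by $\mathbb Z^2$. The presentation satisfies $\C(8)$. The complex $X$ collapses to a graph, so $\pi_1X$ is free, while $\pi_1X^*=\mathbb Z^2$.
\end{exa}

\section{Hyperbolicity}

Example \ref{torus} gives the last sentence of Theorem \ref{hyp}. For the rest we establish a linear isoperimetric inequality, which characterises hyperbolicity \cite[III.H.2]{BH}. We bound first the cone-cells and then the squares.

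\begin{lem}\label{linear}
Assume $\C(9)$, and let $D$ be a minimal diagram whose boundary path has length $n$. The boundary paths of all cone-cells of $D$ can be cut into at most $109n$ short paths in total.
\end{lem}

\begin{proof}
We may assume that $D$ is not a single vertex or $2$-cell, and use the blocks of Section 4. For a cone-point $v$ on a segment $B$, set $d_B(v)=1$ if $B\subset\Gamma$ and $d_B(v)=0$ otherwise. Let $\delta(v)=\sum_{B\ni v}d_B(v)$, and let $\beta(v)$ be the number of edges of $C_v$ in $\partial D$. Then $\partial C_v$ can be cut into $\delta(v)+\beta(v)$ short paths. If $\beta(v)=0$, then $\delta(v)\geq9$. Whether or not $\beta(v)=0$, it follows that
\[
\delta(v)+\beta(v)\leq9\bigl(\delta(v)-8\bigr)+73\beta(v).
\]

Let $z$ range over the nodes of $\Gamma$ and the ends of segments, and let $b(z)$ be the number of blocks containing $z$. Since $K$ is tree-like, it has $1+\sum(b(z)-1)$ blocks. Summing \eqref{block} over the blocks gives
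\[
\sum_z\Bigl(\sum_{B\ni z}\kappa_B(z)-2\pi\bigl(b(z)-1\bigr)\Bigr)\geq2\pi.
\]
At a cone-point we always have $\kappa_B\leq(8-d_B)\frac\pi4$, so its term is at most $(8-\delta)\frac\pi4$. Any other term is at most $\pi$, and is positive only at a free tip. By Lemma \ref{free} there are at most $n$ such tips. Hence $\sum(\delta(v)-8)\leq4n$. Since $\sum\beta(v)\leq n$, the lemma follows.
\end{proof}

Let $X^\triangle$ be the $2$-skeleton of $X$ with each square cut into two triangles. A \emph{diagram with holes} is a disc diagram whose $2$-cells are triangles of $X^\triangle$ and \emph{holes}, the latter being attached along arbitrary nontrivial closed paths in $X^\triangle$.

\begin{lem}\label{holes}
Let $X$ be compact with $\pi_1X$ hyperbolic. There is a constant $A$ with the following property. If a closed path $w$ bounds a diagram with holes of total perimeter $\ell$, then it bounds one that uses a subfamily of these holes and at most $A(|w|+\ell)$ triangles.
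\end{lem}

\begin{proof}
Let $\lambda$ be a positive integer such that every null-homotopic path of length $m$ in $X^\triangle$ bounds at most $\lambda m$ triangles. Among the diagrams for $w$ that use a subfamily of the holes, choose $E$ with the fewest holes, say $N\leq\ell$, and then with the fewest triangles, say $a$.

Let $U$ be the union of $\partial E$ and the closed holes. For $r\geq0$, let $S_r$ be the union of the cells all of whose vertices lie within distance $r$ of $U$ in the $1$-skeleton. Let $k_r$ be the number of components of $S_r$ not containing $\partial E$. Each of these contains a hole.

The components of $U$ within one component of $S_r$ can be connected by paths of length at most $2r+1$. Doing this for $r=0,1,\dots$ in turn, we make $U$ connected by adding paths of total length
\[
L\leq N+\sum_{r\geq1}(2r+1)(k_{r-1}-k_r)\leq N+3\sum_{r\geq0}k_r.
\]
What remains of $E$ is a union of open discs filled with triangles. By minimality,
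\begin{equation}\label{area}
a\leq\lambda(|w|+\ell+2L).
\end{equation}

For each component counted by some $k_r$, fill in its bounded complementary regions to obtain a subdiagram $W$. Just outside each edge of the boundary path of $W$ lies a triangle whose vertices are at distances $r,r,r+1$ from $U$. Such a triangle determines $r$ and the edge. So the perimeters of all the $W$ sum to at most $a$, and at most $a/M$ of them exceed $M=12\lambda$.

The subdiagrams $W$ obtained from the components that contain a given hole are strictly nested. No two of them have the same boundary path in $X^\triangle$, since we could otherwise replace the larger by the smaller. So at most $c$ of them have perimeter $\leq M$, where $c$ is the number of closed paths of length $\leq M$ in $X^\triangle$. Thus $\sum k_r\leq a/M+cN$. Now \eqref{area} gives
\[
a\leq\lambda\bigl(|w|+\ell+(2+6c)N\bigr)+\tfrac a2,
\]
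and we may take $A=2\lambda(3+6c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $V$ bound the number of vertices of each $Y_i$. Form a compact complex $X'$ by attaching to $X^\triangle$ a $2$-cell along each nontrivial closed path of length $\leq2V$ in each $Y_i$. Using a spanning tree of $Y_i$, we see that a closed path of length $m$ in $Y_i$ bounds at most $m$ of these cells. In particular $\pi_1X'=\pi_1X^*$.

An abstract piece is convex, and its diameter is less than $V$. Otherwise a geodesic in it would join two lifts of one vertex of $Y_i$, giving an essential closed path that is a single piece. So every short path is homotopic in $Y_i$, relative to its ends, to a path of length at most $V$.

Let $w$ be a closed path in $X$ that is null-homotopic in $X^*$. Apply Lemma \ref{linear} to a minimal diagram for $w$, and shorten the short paths as above. We find that $w$ bounds a diagram with holes, attached along closed paths in the $Y_i$, of total perimeter at most $109V|w|$. By Lemma \ref{holes} we may assume that it has at most $A(1+109V)|w|$ triangles. Filling the holes takes at most $109V|w|$ further cells. Thus $X'$ satisfies a linear isoperimetric inequality, and $\pi_1X^*$ is hyperbolic.
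\end{proof}

\end{document}
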